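\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Intersective sets over abelian groups via orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a subset $J\ni 0$ of a finite abelian group $G$, Xu and Yip bounded the size of a set in $G^N$ with no nonzero difference in $J^N$ in terms of the values of a polynomial at roots of unity. We prove their theorem in a few lines, under weaker hypotheses. The proof uses only geometric sums and the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution. We also give short proofs of their two applications in sharper forms, without limit theorems from probability and without the theory of cyclotomic polynomials.
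\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a finite abelian group, written additively, and $N$ is a positive integer. A cyclic group of order $n$ with a chosen generator is identified with $\Z_n$, and its elements with the integers $0,1,\ldots,n-1$. We put $e_n(x)=\exp(2\pi ix/n)$.

Let $0\in J\subset G$. Call a set $A\subset G^N$ \emph{admissible} if $(A-A)\cap J^N=\{\mathbf 0\}$, and write $D_G(J,N)$ for the largest size of an admissible set. Estimating this quantity is a finite model of the quantitative theory of intersective sets, which is surveyed by L\^e \cite{Le14}. For an odd prime $p$, Alon \cite[Theorem 5]{Le14} showed that
\[
\frac{(p-1)^N}{p\sqrt N}\ll D_{\Z_p}(\{0,1\},N)\le (p-1)^N.
\]
The case $p=3$ goes back to work on Sperner capacity by Calderbank, Frankl, Graham, Li, and Shepp \cite{CFG93} and by Blokhuis \cite{B93}. Heged\H{u}s \cite{H18} obtained the upper bound $(p-|J|+1)^N$ for arbitrary $J$. Huang, Klurman, and Pohoata \cite{HKP20} saved a constant factor in Alon's upper bound by a spectral argument.

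Xu and Yip \cite{XY} developed the spectral argument into a general estimate, which often beats the earlier bounds exponentially. Their main theorem \cite[Theorem 1.5]{XY} is the case $\lambda=1$ of the following statement, under the further assumptions that $h\in\Z[t]$ and $J\cap(-J)=\{0\}$.

\begin{thm}\label{main}
Let $H=\Z_n$ be a cyclic subgroup of $G$, and let $0\in J\subset H$. Let $h(t)=\sum_{k\in J}h_kt^k\in\C[t]$ satisfy $h_0=1$, and put
\[
F(v)=\prod_{j=1}^N h\big(e_n(v_j)\big)\qquad\text{for } v=(v_1,\ldots,v_N)\in\Z_n^N.
\]
Then for every $\lambda\in\C$,
\begin{equation}\label{count}
D_G(J,N)\le [G:H]^N\cdot\#\big\{v\in\Z_n^N:\ \Re\big(\lambda F(v)\big)\ge\Re\lambda\big\}.
\end{equation}
If moreover $h(t)$ divides $t^n-1$, then
\begin{equation}\label{degree}
D_G(J,N)\le\big(|G|-\deg(h)[G:H]\big)^N.
\end{equation}
\end{thm}

The proof in \cite{XY}, which is the only one we know of, expresses $D_G(J,N)$ as the independence number of a Cayley graph and builds symmetric edge weights from $h$. It then computes the spectrum, counts extensions of characters from $H$ to $G$, and invokes the Cvetkovi\'c bound, a consequence of Cauchy's interlacing theorem. Our proof involves no graph and no eigenvalues. It rests on one observation: \emph{if a trigonometric polynomial $P$ has its frequencies in an admissible set, then $|P|^2$ and $F-1$ have no frequency in common.} Since nothing has to be symmetrized, the condition $J\cap(-J)=\{0\}$ disappears, and the parameter $\lambda$ comes at no cost.

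The function $F$ is taken from \cite{XY}, and for $h(t)=1-t$ from \cite{HKP20}. We choose $P$ by a classical dimension count, the same one that underlies the law of inertia, the interlacing theorem, and the lower bound on the number of nodes of a cubature formula. The use of arbitrary half-planes has a counterpart in the theory of higher-rank numerical ranges, due to Choi, Kribs, and \.Zyczkowski \cite[Section 2]{CKZ06} and to Li and Sze \cite{LS08}. No result of these papers is needed below.

Xu and Yip derive two further theorems from their estimate, and we reprove both. The first concerns sets $J$ with two elements.

\begin{thm}\label{pair}
Let $a\in G$ have order $n\ge3$, and let $H$ be the subgroup it generates. There is $\rho<1$, depending only on $n$, such that for every $N$,
\[
\frac{1}{3n\sqrt N}\le\frac{D_G(\{0,a\},N)}{(|G|-[G:H])^N}\le\frac{n-1}{2n}+n\rho^N.
\]
\end{thm}

This contains \cite[Theorem 1.6]{XY}, where the error term is $o(1)$ and the constant is $\frac12$ instead of $\frac{n-1}{2n}$ when $n$ is odd and $N$ is even. The proof there uses the Berry--Esseen theorem and Gnedenko's local limit theorem. Here a choice of $\lambda$ removes the parity cases, and the limit theorems give way to a geometric sum and Chebyshev's inequality.

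The second application produces sets $J$ for which \eqref{degree} saves far more than $|J|$ in the base of the exponential.

\begin{thm}\label{family}
Fix $\epsilon\in(0,1)$ and $M>0$. For infinitely many $n$ there are a set $J\subset\Z_n$ and an integer $d$ such that $D_{\Z_n}(J,N)\le(n-d)^N$ for every $N$, and:
\begin{itemize}
\item $n$ has at least $M$ distinct prime factors, and none of its prime factors is less than $M$;
\item $J$ generates $\Z_n$, $J\cap(-J)=\{0\}$, and $|J|\ge n^{\epsilon/3}$;
\item $d\ge n^{1-\epsilon/3}$ and $d\ge n^{1-\epsilon}|J|$;
\item every nonzero $a\in J$ generates a subgroup of index at most $d-n^{1-\epsilon/3}$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.8]{XY} with the constants $\frac18$, $\frac1{16}$, $\frac1{24}$ all raised to $1$.

\medskip

Section~\ref{prelim} records two elementary facts. Theorems~\ref{main} and~\ref{family} are proved in Section~\ref{secmain}, and Theorem~\ref{pair} in Section~\ref{secpair}. Section~\ref{conclusion} discusses how sharp the bounds are.

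\section{Preliminaries}\label{prelim}

\subsection{Cosets}
Suppose that $J$ lies in a subgroup $H$ of $G$. Two points whose difference is in $J^N$ belong to the same coset of $H^N$. So a set is admissible exactly when its intersection with each coset is admissible. Since translation preserves admissibility, we get (as in \cite[Proposition 2.11]{XY})
\begin{equation}\label{coset}
D_G(J,N)=[G:H]^N D_H(J,N).
\end{equation}

\subsection{Orthogonality}
A \emph{trigonometric polynomial with frequencies in} $X\subset\Z_n^N$ is a function on $\Z_n^N$ of the form $v\mapsto\sum_{x\in X}c_xe_n(x\cdot v)$, with $c_x\in\C$. Summing a geometric progression in each coordinate gives
\begin{equation}\label{orth}
\sum_{v\in\Z_n^N}e_n(x\cdot v)\,\overline{e_n(y\cdot v)}=
\begin{cases}n^N&\text{if }x=y,\\ 0&\text{if }x\ne y.\end{cases}
\end{equation}
Hence two trigonometric polynomials with disjoint sets of frequencies are orthogonal, and one with a nonzero coefficient does not vanish identically.

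\section{Proof of Theorem~\ref{main} and Theorem~\ref{family}}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{coset} we may take $G=H=\Z_n$. Let $V$ be the set counted in \eqref{count}, and suppose that $A$ is admissible with $|A|>|V|$. Solving $|V|$ homogeneous linear equations in $|A|$ unknowns, we find a nonzero
\[
P(v)=\sum_{a\in A}c_a\,e_n(a\cdot v)
\]
that vanishes on $V$. The frequencies of $|P|^2$ lie in $A-A$. Those of $F-1$ lie in $J^N\setminus\{\mathbf 0\}$, because $h_0=1$. These two sets are disjoint, so
\[
\sum_{v\in\Z_n^N}\lambda\big(F(v)-1\big)\,|P(v)|^2=0.
\]
But every term with $P(v)\ne0$ has $v\notin V$, and therefore has negative real part. There is at least one such term, and this contradiction proves \eqref{count}.

If $h(t)$ divides $t^n-1$, then $h$ vanishes at exactly $\deg(h)$ of the $n$-th roots of unity. Thus $F$ is nonzero at only $(n-\deg(h))^N$ points, and \eqref{count} with $\lambda=1$ gives \eqref{degree}.
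\end{proof}

\begin{ex}
The parameter $\lambda$ matters already for $G=\Z_3$, $J=\{0,1\}$, $h(t)=1-t$, and $N=2$. The nonzero values of $F$ are $3,3,3e^{\pi i/3},3e^{-\pi i/3}$. The choice $\lambda=1$ gives the bound $4$, while $\lambda=e^{\pi i/6}$ gives the bound $3$, which is attained by $\{(0,0),(1,2),(2,1)\}$.
\end{ex}

For Theorem~\ref{family} we follow \cite{XY} in multiplying a short dense polynomial by a long sparse one. It is enough to let both be geometric sums.

\begin{proof}[Proof of Theorem~\ref{family}]
Fix a product $r$ of $\lceil M\rceil$ distinct primes, each at least $\max\{M,3\}$, and let $p$ be one of them. For a positive integer $s$, put
\[
n=r^s,\qquad m=n/p^2,\qquad L=r^{\lceil\epsilon s/3\rceil}.
\]
The first condition of the theorem is then satisfied. For all large $s$ we have
\begin{equation}\label{large}
p^2L\mid m\qquad\text{and}\qquad m\ge pr\,n^{1-\epsilon/3}.
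\end{equation}
For such $s$, take
\[
h(t)=\frac{t^L-1}{t-1}\cdot\frac{t^{pm}-1}{t^m-1},\qquad
J=\{x+km:\ 0\le x<L,\ 0\le k<p\},
\]
so that $h(0)=1$ and $J$ is the set of exponents in $h$. Let $d=\deg(h)=(p-1)m+L-1$. The first factor of $h$ divides $t^m-1$, so $h$ divides $t^{pm}-1$ and hence $t^n-1$. By \eqref{degree}, $D_{\Z_n}(J,N)\le(n-d)^N$.

We have $1\in J$, $\max J=d<pm<n/2$, and $|J|=pL\ge n^{\epsilon/3}$, which gives the second condition. The third follows from \eqref{large}, since $d\ge2m$ and $|J|\le pr\,n^{\epsilon/3}$. Finally, a nonzero element $a=x+km$ of $J$ generates a subgroup of index $\gcd(a,p^2m)$. This equals $m$ if $x=0$, and is at most $p^2\gcd(x,m)<p^2L\le m$ if $x>0$. The fourth condition follows because $m\le d-m\le d-n^{1-\epsilon/3}$.
\end{proof}

\section{Proof of Theorem~\ref{pair}}\label{secpair}

By \eqref{coset} we may take $G=\Z_n$ and $a=1$.

For the lower bound we use Alon's level sets \cite[Theorem 5]{Le14}. It is no harder to show that
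\begin{equation}\label{lower}
D_{\Z_n}(J,N)\ge\frac{(n-d)^N}{3n\sqrt N}\qquad\text{whenever } 0\in J\subset\{0,1,\ldots,d\}\text{ and } d<n;
\end{equation}
the theorem needs $d=1$. Let $B=\{0,1,\ldots,n-d-1\}^N$. If $x,y\in B$ and $x_j<y_j$, then the residue of $x_j-y_j$ modulo $n$ exceeds $d$. So the points of $B$ with any given integer coordinate sum form an admissible set. The coordinate sum of a uniformly random point of $B$ has variance $N((n-d)^2-1)/12<n^2N/12$. By Chebyshev's inequality, it is within $n\sqrt N/2$ of its mean with probability at least $2/3$. That range contains at most $2n\sqrt N$ integers, and the most likely of them gives \eqref{lower}.

For the upper bound take $h(t)=1-t$. As in \cite{XY}, we use the identity $1-e_n(u)=-2i\sin(\pi u/n)\,e_{2n}(u)$. For $v\in\{0,1,\ldots,n-1\}^N$ it gives
\[
F(v)=(-i)^NR\,e_{2n}(S),\qquad\text{where}\quad R=\prod_{j=1}^N2\sin\frac{\pi v_j}{n}\ge0,\quad S=\sum_{j=1}^Nv_j.
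\]
As $s$ runs over the integers, $\lambda=i^{N-1}e_{2n}(-s)$ runs over the vertices of a regular $2n$-gon centered at $0$. Fix $s$ with $\Re\lambda>0$. Since
\[
\Re\big(\lambda F(v)\big)=R\sin\frac{\pi(S-s)}{n},
\]
every $v$ counted in \eqref{count} lies in $\{1,\ldots,n-1\}^N$ and has $S$ in one of the $n-1$ classes $s+1,\ldots,s+n-1$ modulo $2n$.

Now let $v$ be uniformly distributed on $\{1,\ldots,n-1\}^N$, and put
\[
\mu_k=\frac1{n-1}\sum_{u=1}^{n-1}e_{2n}(ku),\qquad \rho=\max_{0<k<2n}|\mu_k|.
\]
For $0<k<2n$ the terms $u=1$ and $u=2$ are distinct points of the unit circle, so $\rho<1$. By orthogonality on $\Z_{2n}$ and the independence of the coordinates, for every integer $b$,
\[
\Pr\big(S\equiv b \bmod 2n\big)=\frac1{2n}\sum_{k=0}^{2n-1}e_{2n}(-kb)\,\mu_k^N\le\frac1{2n}+\rho^N.
\]
Summing over the $n-1$ classes above, we conclude from \eqref{count} that
\[
D_{\Z_n}(\{0,1\},N)\le\Big(\frac{n-1}{2n}+n\rho^N\Big)(n-1)^N,
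\]
which completes the proof.

\section{Concluding remarks}\label{conclusion}

We close with two comments on sharpness.
\begin{itemize}
\item Xu and Yip \cite[Section 5]{XY} ask whether any of the bounds in their Example 3.1 are nearly tight. All of them are. Each of those examples has $h(t)\mid t^n-1$ and $J\subset\{0,1,\ldots,\deg(h)\}$, and in this situation \eqref{coset} and \eqref{lower} show that \eqref{degree} is within a factor $3n\sqrt N$ of the truth. The same holds for the sets constructed for Theorem~\ref{family}. On the exponential scale, \eqref{lower} is an instance of the standard lower bound for Sperner capacity by transitive subtournaments; see \cite{A98}.
\item For fixed $n$, the two sides of Theorem~\ref{pair} still differ by a factor of order $\sqrt N$. We do not know whether $D_{\Z_n}(\{0,1\},N)=o\big((n-1)^N\big)$, even for $n=3$.
\end{itemize}

\end{document}
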